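# Exponential Memory Time in Large $N$ Matrix Quantum Mechanics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cao, Cheng and Swingle found large $N$ matrix models that protect a qubit from thermal noise for a time of order $N^2$. Except in one model with a restricted bath, they need a coupling that grows like $\log N$. We construct matrix models with quartic Hamiltonians and $N$-independent couplings whose memory time is exponential in $N$. The qubit is stored in the signs of two anticommuting labels of orthogonal group representations, and the bath may couple to every physical operator of low degree. First, we show that a fully gauged oscillator model with coupling $J$ has memory time at least $\exp[(2J/T-o(1))N]$ at every temperature $T$. Second, we replace its $SO(N)$ Gauss law by a constant energy penalty and prove an exponential memory time for $T<J/(16\ln2)$. Finally, we prove the same bound for $N^2$ fermionic modes with no gauge constraint at all. The error bounds hold at finite $N$ and use no $1/N$ expansion.

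## 1 Introduction

A passive quantum memory keeps a qubit while in contact with a heat bath, with no intervention until readout. The central question about such a system is how its lifetime grows with its size when the temperature and the microscopic energy scales are held fixed.

Cao, Cheng and Swingle [1] asked this question for large $N$ matrix quantum mechanics. Large $N$ factorization gives an approximate Knill–Laflamme condition with corrections of order $1/N^2$, from which they obtained a memory time of order $N^2$. One of their gauged models requires that the bath not couple to traces mixing its two matrices. Their other three models require a coupling of order $\log N$. They asked whether better constructions exist, and in particular whether a gauged oscillator model with local coupling can be thermally stable. To our knowledge, $N^2$ is still the best scaling obtained for memories of this kind.

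We show that matrix models can have exponential memory time at constant coupling. The mechanism does not use factorization. Our Hamiltonians have two conserved integer labels $\hat x$ and $\hat z$ that anticommute, so their signs act as the Pauli operators of a qubit. A single oscillator changes each label by at most one. Errors therefore leave the qubit exactly untouched unless a label is near zero. We prove that this is exponentially unlikely in thermal equilibrium, without requiring thermal excitations themselves to be rare.

### 1.1 Background on quantum memories

Lifetimes exponential in a power of the system size are known for commuting stabilizer Hamiltonians in four dimensions [2], on expander graphs [3], and in three dimensions [4]. Our results concern matrix models, and we do not claim to improve on those codes. We use the standard method of [2], which bounds the decay of dressed logical operators by an equilibrium probability.

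Milekhin [5] showed that fermionic singlet sectors at large $N$ are approximate erasure codes, with error bounded by a power of $1/N$. Bao, Cao and Zhu [6] related error thresholds to deconfinement.

Several of our ingredients have appeared elsewhere. The fact that operators of low degree cannot tell $SO(N)$ from $O(N)$ underlies Witten's Pfaffian particle [7] and the locally indistinguishable ground states of $SO(n)$ AKLT chains [8]. Our Hamiltonian is an $SO(N)$ version of the Lieb–Mattis antiferromagnet [9], and fermionic matrix Hamiltonians built from Casimirs were studied in [10]. One of our estimates is a Peierls argument, and the other uses a diamagnetic inequality in the spirit of [11]. Our contributions are the encoding and the two equilibrium estimates that make it thermally stable.

### 1.2 Background on orthogonal groups

Throughout, $N=2k\ge4$ and $\beta=1/T$. The irreducible representations $V_\mu$ of $SO(N)$ have integer highest weights $\mu_1\ge\dots\ge\mu_{k-1}\ge|\mu_k|$. For $Spin(N)$ the entries may also all be half-integers. The quadratic Casimir is
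$$C(\mu)=\sum_{j=1}^k\mu_j(\mu_j+N-2j).\tag{1}$$
A reflection exchanges $V_\mu$ with $V_{\bar\mu}$, where the bar reverses the sign of $\mu_k$. The dual of $V_\mu$ is one of these two. We write $|\mu|=\sum_j|\mu_j|$ and use the following standard facts [12].

- **(R1)** Every highest weight in $V_\mu\otimes W$ has the form $\mu+w$, where $w$ is a weight of $W$, and has multiplicity at most $\dim W$. Every dominant $\mu+w$ occurs if $W$ is the vector $\mathbb C^N$, with weights $\pm e_j$, or the Dirac spinor $\Sigma$, with the $2^k$ weights $(\pm\frac12,\dots,\pm\frac12)$.
- **(R2)** $V_{\mu+\eta}\subset V_\mu\otimes V_\eta$. The multiplicity of $V_\eta$ in $V_\mu\otimes W$ equals that of $V_\mu$ in $V_\eta\otimes W^*$.
- **(R3)** Irreducible representations of $O(N)$ have real characters. They are labelled by Young diagrams whose first two columns have total length at most $N$. Tensoring with the vector adds or removes one box. Tensoring with $\det$ changes the length of the first column from $c$ to $N-c$. The corresponding $SO(N)$ highest weights have $\min(c,N-c)$ nonzero entries.

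### 1.3 Organization and summary of results

Section 2 defines the models and the bath, and gives a general criterion for a long memory time (Theorem 1). Sections 3, 4 and 5 apply it with progressively fewer gauge constraints. The table gives the resulting lower bounds for baths of degree $o(N)$ and total rate $e^{o(N)}$.

| Model and gauge group | Encoding | Coupling | Memory time at least |
|---|---|---|---|
| Bosons, $SU(k)^2\times SO(N)$ | ground space | any fixed $J/T>0$ | $e^{(2J/T-o(1))N}$ |
| Bosons, $SU(k)^2$; or fermions, ungauged | thermal, or a pure excited code | fixed $J/T>16\ln2$ | $e^{(J/(16T)-\ln2-o(1))N}$ |
| Same as the previous row | ground space | $J/T\ge4\ln(2N^2)$ | $N^{(1/2-o(1))N}$ |

The last row uses a logarithmic penalty and a ground-space code, as in [1].

## 2 Matrix model and set up

### 2.1 Matrix quantum mechanics

A *block* is an $N\times k$ matrix of oscillators $a_{\alpha i}$, either all bosonic or all fermionic. The group $O(N)$ acts on the index $\alpha$, with generators
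$$G_{\alpha\gamma}=-\mathrm i\sum_{i=1}^k\big(a^\dagger_{\alpha i}a_{\gamma i}-a^\dagger_{\gamma i}a_{\alpha i}\big).$$
The physical space $\mathcal B$ of a block is a finite-dimensional $O(N)$-invariant subspace of Fock space, specified in Sections 3 and 5. Let $d(\mu)=d(\bar\mu)$ be the multiplicity of $V_\mu$ in $\mathcal B$. Define
$$\mu^+=(k,\mu_1,\dots,\mu_{k-1}),\qquad D(\mu)=k^2-|\mu|.$$
We will check that both kinds of block have three properties.

- **(B1)** $d(\mu)=0$ unless $\mu_1\le k$, and $d(k,\dots,k)=1$.
- **(B2)** $d(\mu)\le2^Nd(\mu^+)$ whenever $\mu_1\le k$ and $\mu_k\ge0$.
- **(B3)** $\sum_{D(\mu)=s}d(\mu)\le2N^s$ for all $s\ge0$.

The memory consists of two identical blocks $A$ and $B$. Let $C_A$, $C_B$ and $C_{AB}$ be the Casimirs $\sum_{\alpha<\gamma}G_{\alpha\gamma}^2$ formed from $G^A$, $G^B$ and $G^A+G^B$. With $C_*=C(k,\dots,k)$, the Hamiltonian is
$$H=h_A+h_B+\frac J{2N}C_{AB},\qquad h_{A,B}=\frac{4J}N\,(C_*-C_{A,B}).\tag{2}$$
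It is quartic in the oscillators. The last term is a Gauss-law penalty with the same $1/N$ normalization as in [1].

The three terms commute. Energy levels are labelled by the highest weights $\mu^A$ and $\mu^B$ of the blocks and the total highest weight $\nu$. By (B1) and (R1), $\nu_1\le N$.

There is no hidden large energy scale in (2). An operator of degree $q$ in the oscillators moves $(\mu^A,\mu^B)$ and $\nu$ by at most $q$ unit steps each. By (1), each step changes a block Casimir by at most $2N$ and the total Casimir by at most $3N$. Such an operator therefore changes the energy by at most $10qJ$.

Let $h(\mu)$ be the value of $h_A$ on $V_\mu$. We will use
$$h(\mu)\ge2JD(\mu),\qquad h(\mu)-h(\mu^+)\ge\frac{4J}N(k^2-\mu_k^2).\tag{3}$$
The first inequality follows from (1) and $k^2-\mu_j^2\ge k(k-|\mu_j|)$. The second follows from
$$C(\mu^+)-C(\mu)=k^2-\mu_k^2+\sum_j(N-2j)(\mu_j^+-\mu_j),$$
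since $\mu_j^+\ge\mu_j$.

### 2.2 Logical operators and the Knill–Laflamme condition

Define two integer-valued operators on Fock space:
$$\hat z=\mu^A_k,\qquad \hat x=k-c.\tag{4}$$
Here $c$ is the length of the first column of the Young diagram of the *total* $O(N)$ representation. Up to a convention, the sign of $\hat z$ is the sign of the Pfaffian of $G^A$. We say that an operator has *range* $q$ if it changes each of $\hat x$ and $\hat z$ by at most $q$.

**Lemma 1.** *The operators $\hat x$ and $\hat z$ commute with $H$ and with the total $SO(N)$, and $\hat x\hat z=-\hat z\hat x$. Every polynomial of degree at most $q$ in the oscillators has range $q$.*

*Proof.* Let $U(g)$ be the total action of $O(N)$. The operator $\hat z$ commutes with rotations of either block, and hence with $H$. The operator $\hat x$ is constant on the isotypic components of $U$, so it commutes with $U$ and with the $O(N)$-invariant operator $H$.

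A reflection reverses the sign of $\mu_k^A$, so $U(g)\hat z=\det(g)\,\hat zU(g)$. Thus $\hat z$ maps each isotypic component of $U$ into its twist by $\det$. By (R3), this reverses the sign of $\hat x$.

Each $a$ or $a^\dagger$ is a vector under $U$, and a vector or a scalar under rotations of block $A$. By (R1) and (R3) it has range one. Ranges add under products. ∎

By (3), a state of zero energy has $\mu^A,\mu^B\in\{(k,\dots,k,\pm k)\}$ and is a total singlet. Each choice of $\mu^A$ has one dual partner $\mu^B$. The ground space therefore has dimension two, and $\hat x^2=\hat z^2=k^2$ on it.

Let $P$ project onto the ground space. An operator $E$ of degree less than $N$ cannot move either label from $k$ to $-k$. So $PEP$ commutes with two anticommuting invertible $2\times2$ matrices, and
$$PEP\propto P\qquad(\deg E<N).\tag{5}$$
The Knill–Laflamme condition thus holds with no $1/N$ correction.

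### 2.3 Bath model

As in [1], the bath is Markovian and thermal:
$$\dot\rho=-\mathrm i[H,\rho]+\sum_j\gamma_j\Big(L_j\rho L_j^\dagger-\tfrac12\{L_j^\dagger L_j,\rho\}\Big).\tag{6}$$
Each jump has a definite frequency, $[H,L_j]=\omega_jL_j$. Detailed balance means that the jumps are paired by an involution $j\mapsto\bar j$, with $L_{\bar j}=L_j^\dagger$ and $\gamma_j=e^{-\beta\omega_j}\gamma_{\bar j}$. We write $\rho_\beta=e^{-\beta H}/\mathcal Z$ for the Gibbs state and $\Pr$ for probabilities in it.

The bath has *degree* $q$ if each $L_j$ is a frequency component of a gauge-invariant polynomial of degree at most $q$. The spectral projectors of $H$ commute with $\hat x$ and $\hat z$, so these jumps have range $q$. They may mix the two blocks and need not respect any global symmetry.

The *total rate* is $\Gamma=\|\sum_j\gamma_jL_j^\dagger L_j\|$. For example, couple independent baths to Hermitian operators $E_a$, with the spectral functions $\lambda_a|\omega/(e^{\beta\omega}-1)|$ used in [1]. Since $|\omega|\le10qJ$,
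$$\Gamma\le(T+10qJ)\sum_a\lambda_a\|E_a\|^2.$$
Coupling with strength $O(1)$ to every allowed monomial, or invariant contraction, of degree at most $q$ gives $\Gamma=N^{O(q)}$.

Our asymptotic statements assume only $q=o(N)$ and $\Gamma\le e^{o(N)}$. This covers the example for all $q=o(N/\ln N)$.

### 2.4 Mutual information diagnostic

Encode half of a Bell pair in the system $S$ and keep the other half as a reference $R$. Let $\delta(t)$ be the infidelity of the pair after evolving for time $t$ and decoding. Appendix A shows that
$$I(S:R)(t)\ge2\ln2-h_2(\delta)-\delta\ln3,\tag{7}$$
where $h_2$ is the binary entropy. Fix a small $\varepsilon>0$, and let $t_{\rm mem}$ be the time up to which $I(S:R)\ge2\ln2-\varepsilon$.

Let $\Pi$ project onto the states where both labels are nonzero. On this subspace, $X=\Pi\operatorname{sgn}\hat x$ and $Z=\Pi\operatorname{sgn}\hat z$ are anticommuting involutions that commute with $H$. Hence
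$$\Pi\mathcal H=\mathbb C^2\otimes\mathcal K,\qquad H|_{\Pi\mathcal H}=1\otimes H_{\mathcal K}.$$
The *thermal encoding* is $\rho\mapsto\rho\otimes\sigma$, with $\sigma\propto e^{-\beta H_{\mathcal K}}$. The decoder measures $\Pi$. On outcome one it discards $\mathcal K$, and on outcome zero it returns a maximally mixed qubit.

**Theorem 1.** *Let a finite-dimensional system evolve by (6). Suppose it has Hermitian integer-valued operators $\hat x$ and $\hat z$ with these properties:*

1. *(Anticommuting labels) They commute with $H$ and anticommute with each other.*
2. *(Short jumps) Every $L_j$ has range $q$.*
3. *(Rare small labels) The probability $p=\Pr[\min(|\hat x|,|\hat z|)\le q]$ is less than one.*

*Then the following hold.*

*(a) The thermal encoding has $\displaystyle\delta(t)\le\frac{3p}{2(1-p)}\,\Gamma t$.*

*(b) For any $t_*$, there is a two-dimensional space of degenerate energy eigenstates that, used as a pure code, obeys the same bound at $t_*$. The resulting bound on $I(S:R)$ holds for all $t\le t_*$.*

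*(c) If the ground space has energy zero and dimension two, and lies in $\Pi\mathcal H$, then it is a code with $\delta(t)\le\frac34\mathcal Z\,p\,\Gamma t$.*

Appendix A contains the proof. Lemma 1 supplies the first two conditions for all our models, so what remains is to bound $p$.

## 3 Fully gauged model

### Physical states

Take bosonic oscillators and gauge the $SU(k)$ acting on the index $i$ of each block. Let $F^n_\kappa$ be the irreducible $U(n)$ representation with diagram $\kappa$. The Fock space of a block is $\bigoplus_\kappa F^N_\kappa\otimes F^k_\kappa$, summed over diagrams with at most $k$ rows [13]. The $SU(k)$ singlets are the terms with $\kappa=(b,\dots,b)$, where $b$ is the baryon number.

A gauge-invariant monomial changes the number of quanta by a multiple of $k$. So $H$, and every bath of degree $q<k$, conserve $b$. We work in the sector $b=k$:
$$\mathcal B=F^N_{(k,\dots,k)}.\tag{8}$$
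This sector holds half a quantum per oscillator. A harmonic term $\omega\sum a^\dagger a$ is constant on it and can be dropped.

Littlewood's restriction rule [14] applies to diagrams $\kappa$ with at most $N/2$ rows. It states that the $O(N)$ diagram $\mu$ occurs in $F^N_\kappa$ with multiplicity $\sum_\eta c^\kappa_{\mu\eta}$. Here $c^\kappa_{\mu\eta}$ is the Littlewood–Richardson coefficient, and $\eta$ runs over diagrams with even rows. For a rectangle $\kappa$, the coefficient is one when $\eta$ is the rotated complement of $\mu$ in $\kappa$, and zero otherwise. Therefore
$$d(\mu)=\begin{cases}1&\text{if }\mu_1\le k\text{ and every }\mu_j\equiv k\pmod2,\\0&\text{otherwise.}\end{cases}\tag{9}$$
This gives (B1). It gives (B2) because $d(\mu)=1$ implies $d(\mu^+)=1$. Finally, $\mu$ is determined by the sign of $\mu_k$ and the partition $(k-|\mu_k|,\dots,k-\mu_1)$ of $D(\mu)$. There are at most $2^s$ partitions of $s$, which gives (B3).

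In this section we also gauge the total $SO(N)$, leaving reflections ungauged. There is then one physical state for each $\mu$ allowed by (9). It is the singlet in $V_\mu\otimes V_\mu^*$, and its energy is $2h(\mu)$.

### Memory time

**Theorem 2.** *For all $J,T>0$ and every bath of degree $q<k$, the ground space of the fully gauged model satisfies*
$$\delta(t)\le\frac32(2q+1)\,\mathcal P\,\Gamma t\,\exp\Big[-2\beta J\Big(N-\frac{4q^2}N\Big)\Big],\qquad\mathcal P=\prod_{s\ge1}\frac1{1-e^{-4\beta Js}}.$$
*In particular, $t_{\rm mem}\ge\exp[(2J/T-o(1))N]$.*

*Proof.* Every $SO(N)$ singlet has $|\hat x|=k$, so only $\hat z$ can be small. At fixed $\mu_k=m$, the map $\mu\mapsto\mu^+$ is injective and preserves (9). By (3),
$$\Pr[\hat z=m]\le e^{-8\beta J(k^2-m^2)/N}\sum_{\mu_k=m}\Pr(\mu^+)\le e^{-8\beta J(k^2-m^2)/N}.$$
Summing over $|m|\le q$ gives $p\le(2q+1)e^{-2\beta J(N-4q^2/N)}$.

Again by (3), the state $\mu$ has energy at least $4JD(\mu)$. The generating function for partitions then gives $\mathcal Z\le2\mathcal P$. Theorem 1(c) completes the proof. ∎

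The factor $\mathcal P$ is finite and independent of $N$ at every temperature.

## 4 Relaxing the gauge constraint

We now drop the $SO(N)$ Gauss law and keep only the penalty in (2). The Hilbert space is all of $\mathcal B\otimes\mathcal B$, and the bath can create $SO(N)$ non-singlets. The arguments in this section use only (B1)–(B3), so they will also apply in Section 5.

In [1], a penalty of order $\log N$ is used to outweigh the $N^2$ ways of creating a non-singlet excitation. We need much less. The label $\hat x$ is small only if the total Young diagram has almost $k$ rows. An external spinor charge can screen such a diagram and lower the energy by an amount of order $JN$. A positivity argument shows, however, that adding this charge multiplies the partition function by at most its dimension. Long diagrams must therefore be rare. Appendix B turns this into the following bound.

**Lemma 2.** *For $0\le q\le k$,*
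$$\Pr[|\hat x|\le q]\le2^N\exp\Big[-\frac{\beta J}{16}\Big(N-\frac{8q^2}N\Big)\Big].$$

For $\hat z$ we again use the move $\mu\mapsto\mu^+$. It can now lose entropy and raise the penalty. Appendix C shows that the gain in $h_A$ outweighs both effects.

**Lemma 3.** *If $\beta J\ge16\ln2$ and $q\le N/8$, then $\Pr[|\hat z|\le q]\le2^Ne^{-\beta JN/16}$.*

**Theorem 3.** *Let the blocks satisfy (B1)–(B3), and consider (2) on $\mathcal B\otimes\mathcal B$. For $T<T_*=J/(16\ln2)$ and every bath of degree $q\le N/8$,*
$$p\le2^{N+1}\exp\Big[-\frac{\beta J}{16}\Big(N-\frac{8q^2}N\Big)\Big].\tag{10}$$
*At fixed $J$ and $T<T_*$, both the thermal encoding and a suitable pure code have*
$$t_{\rm mem}\ge\exp\Big[\Big(\frac J{16T}-\ln2-o(1)\Big)N\Big].\tag{11}$$
*If $J\ge4T\ln(2N^2)$, the ground space has $t_{\rm mem}\ge N^{(1/2-o(1))N}$.*

*Proof.* Adding Lemmas 2 and 3 gives (10). Parts (a) and (b) of Theorem 1 then give (11). When $J\ge4T\ln(2N^2)$, the bound (10) gives $p\le N^{-(1/2-o(1))N}$, and Appendix D gives $\mathcal Z\le10$. The last claim follows from Theorem 1(c). ∎

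With the blocks (8), this is an oscillator model with gauge group $SU(k)\times SU(k)$ and a constant coupling. Its bath may couple the two matrices through any gauge-invariant operator of low degree. This answers the question of [1] about gauged oscillator memories, provided oscillators in fundamental representations are allowed.

## 5 Large $N$ fermion model

Finally we remove every constraint. Let the oscillators be fermions, and let $\mathcal B=\Lambda(\mathbb C^N\otimes\mathbb C^k)$ be the whole Fock space of a block. The two blocks contain $N^2$ modes, so the Hilbert space has the same dimension $2^{N^2}$ as the spin model of [1]. The bath may now couple to individual matrix entries. Both $X$ and $Z$ conserve fermion number.

**Theorem 4.** *All conclusions of Theorem 3 hold for the Hamiltonian (2) on the unconstrained Fock space of $N^2$ fermionic modes.*

*Proof.* We check (B1)–(B3). For a partition $\mu$ with at most $k$ rows, let $o_\mu$ be the character of $V_\mu$ if $\mu_k=0$, and of $V_\mu\oplus V_{\bar\mu}$ otherwise. Skew Howe duality for orthogonal groups [13, 15] gives
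$$\prod_{i,j=1}^k\big(u_i+u_i^{-1}+v_j+v_j^{-1}\big)=\sum_{\mu_1\le k}o_\mu(u)\,o_{\lambda(\mu)}(v),\qquad\lambda(\mu)_j=k-\mu'_{k+1-j},$$
where $\mu'$ lists the column lengths of $\mu$. At $v=(1,\dots,1)$, the left side is the character of $\mathcal B$. Hence
$$d(\mu)=o_{\lambda(\mu)}(1).$$

Property (B1) follows because $\lambda(k,\dots,k)$ is empty. For (B3), note that $|\lambda(\mu)|=D(\mu)$. By (R1), every $V_\lambda$ with $|\lambda|=s$ occurs in $(\mathbb C^N)^{\otimes s}$, so their dimensions sum to at most $N^s$. The sign of $\mu_k$ contributes at most a factor of two.

For (B2), put $\ell=k-\mu_k$. Passing from $\mu$ to $\mu^+$ adds one box to each of the columns $\mu_k+1,\dots,k$. Thus $\lambda(\mu)=\lambda(\mu^+)+(1^\ell)$. Since $V_{(1^\ell)}\subset\Lambda^\ell\mathbb C^N$, (R2) gives
$$d(\mu)\le2\dim V_{\lambda(\mu)}\le2\binom N\ell\dim V_{\lambda(\mu^+)}\le2^Nd(\mu^+).\qquad∎$$

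## 6 Discussion and conclusion

Neither the $N^2$ memory time nor the $\log N$ coupling of [1] is a limit of matrix quantum mechanics. One quartic Hamiltonian gives exponential memory time at constant coupling in a fully gauged, a partly gauged and an ungauged setting. In each case a logical error requires a row or a column of a Young diagram to change by order $N$ boxes.

These are new models, and our bounds do not apply to the particular Hamiltonians of [1]. We do not know whether finitely many $SU(N)$ adjoint matrices can do as well. Our unconstrained model is few-body in fermions, and we have not found a version that is few-body in qubits. At constant coupling, Theorems 3 and 4 use a thermal or excited encoding. Whether the ground space works equally well there is open, as is stability under symmetry-breaking perturbations of $H$.

The temperature $T_*$ is only a sufficient threshold. The competition between dimension and Casimir in Lemma 2 resembles the one behind the Douglas–Kazakov transition of two-dimensional Yang–Mills theory [16]. This suggests that the true threshold is a transition of that type, although we have not proved it.

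## Appendix A: Proof of Theorem 1

**Logical operators.** Since $\hat x$ and $\hat z$ anticommute, $|\hat x|$ and $|\hat z|$ commute with both. Let $Q$ project onto the states with $|\hat x|>q$ and $|\hat z|>q$. Then $Q$ commutes with $H$, $X$ and $Z$, and $\operatorname{Tr}\rho_\beta(1-Q)=p$.

On $Q\mathcal H$, an operator $L$ of range $q$ can neither reverse the sign of a label nor bring it to zero. Hence
$$[L,O]\,Q=0\qquad\text{for }O\in\{X,\ Y=\mathrm iXZ,\ Z\}.\tag{12}$$

**Decay of correlations.** Put $\langle A,B\rangle=\operatorname{Tr}(\rho_\beta A^\dagger B)$, and let $\mathcal D$ be the dissipative part of (6) in the Heisenberg picture. The relation $L_j\rho_\beta=e^{\beta\omega_j}\rho_\beta L_j$ and detailed balance make $\mathcal D$ self-adjoint in this inner product. It also commutes with $[H,\cdot\,]$, so $O(t)=e^{t\mathcal D}O$.

Direct expansion gives
$$\mathcal D(O^2)-\mathcal D(O)O-O\mathcal D(O)=\sum_j\gamma_j[L_j,O]^\dagger[L_j,O].$$
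The right side is at most $2\sum_j\gamma_j(OL_j^\dagger L_jO+L_j^\dagger O^2L_j)\le4\Gamma$. By (12), it is supported on the range of $1-Q$. Taking the Gibbs expectation gives $-2\langle O,\mathcal DO\rangle\le4\Gamma p$.

Let $r=\operatorname{Tr}\rho_\beta\Pi\ge1-p$, so that $\langle O,O\rangle=r$. The spectral theorem and $e^{s}\ge1+s$ give
$$\langle O,O(t)\rangle\ge r-2\Gamma pt.\tag{13}$$

**Thermal encoding.** Let $\Lambda_t$ be the qubit channel given by encoding, evolving and decoding. Let $o$ be the Pauli matrix corresponding to $O$. The encoder maps $o$ to $2O\rho_\beta/r$, and the adjoint of the decoder maps $o$ to $O$. Therefore
$$1-\delta=\frac14\Big(1+\sum_o\tfrac12\operatorname{Tr}[o\,\Lambda_t(o)]\Big)=\frac14\Big(1+\frac1r\sum_O\langle O,O(t)\rangle\Big).$$
By (13), $\delta\le3\Gamma pt/(2r)$. This proves (a).

**Pure codes.** Write $\sigma=\sum_\phi\sigma_\phi|\phi\rangle\langle\phi|$ in an energy eigenbasis. Then $\delta=\sum_\phi\sigma_\phi\delta_\phi$, where $\delta_\phi\ge0$ is the infidelity of the code $\mathbb C^2\otimes\phi$.

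At time $t_*$, some $\phi$ has $\delta_\phi\le\delta$. Mutual information cannot increase under (6), so its value at $t_*$ is a lower bound at all earlier times. This proves (b).

In case (c), the ground state of $H_{\mathcal K}$ has weight $\sigma_0=2/(r\mathcal Z)$. Hence $\delta_0\le\delta/\sigma_0\le\frac34\mathcal Zp\Gamma t$. ∎

**Proof of (7).** Decoding cannot increase mutual information. After decoding, the mutual information is the relative entropy between the joint state and the product of its marginals. The Bell projector has expectation $1-\delta$ in the joint state. It has expectation $1/4$ in the product state, because $R$ is maximally mixed. Data processing under this measurement gives
$$I(S:R)\ge(1-\delta)\ln[4(1-\delta)]+\delta\ln(4\delta/3),$$
which is (7).

## Appendix B: Proof of Lemma 2

Set $\tau=\beta J/N$. Let $K$ be the heat kernel measure on $Spin(N)$ at time $\tau$. It is a probability measure, and the average of any finite-dimensional unitary representation against it is $e^{-\tau C/2}$.

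**Adding a spinor charge.** For $g\in Spin(N)$, acting through $SO(N)$, define
$$f(g)=\operatorname{Tr}_{\mathcal B\otimes\mathcal B}\big[U(g)e^{-\beta(h_A+h_B)}\big]=\Big(\sum_\mu d(\mu)e^{-\beta h(\mu)}\chi_\mu(g)\Big)^2.$$
The sum in parentheses is a real combination of $O(N)$ characters. By (R3) it is real, so $f\ge0$. Also $\mathcal Z=\int f\,dK$.

Now tensor the system with the spinor $\Sigma$, and include its generators in the total Casimir. The partition function becomes
$$\mathcal Z_\Sigma=\int f\,\chi_\Sigma\,dK\le2^k\int f\,dK=2^k\mathcal Z.\tag{14}$$

Expand $f=\sum_\nu n_\nu\chi_\nu$. Each $n_\nu$ is the trace of a positive operator on a multiplicity space, so $n_\nu\ge0$. Then
$$\Pr(\nu)=\frac{n_\nu\dim V_\nu\,e^{-\tau C(\nu)/2}}{\mathcal Z},\qquad\mathcal Z_\Sigma=\sum_\nu n_\nu\sum_{V_\eta\subset V_\nu\otimes\Sigma}\dim V_\eta\,e^{-\tau C(\eta)/2}.\tag{15}$$

**Screening a long diagram.** Suppose $\nu$ has $\ell$ nonzero entries. By (R3), $|\hat x|=k-\ell$. Define $\eta$ by moving each nonzero entry of $\nu$ toward zero by $\frac12$, and replacing each zero entry by $\frac12$.

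This weight is dominant, so $V_\eta\subset V_\nu\otimes\Sigma$ by (R1). Then $V_\nu\subset V_\eta\otimes\Sigma^*$ by (R2), and so
$$\dim V_\eta\ge2^{-k}\dim V_\nu.$$
From (1),
$$C(\nu)-C(\eta)=\sum_{j\le\ell}\big(|\nu_j|+N-2j\big)-\sum_{j\le k}\Big(k-j+\frac14\Big)\ge\ell(N-\ell)-\frac{N(N-1)}8.$$
If $|\hat x|\le q$, then $\ell(N-\ell)\ge k^2-q^2$. Hence $C(\nu)-C(\eta)\ge N^2/8-q^2$.

**Comparison.** All terms in (15) are nonnegative. Keep only the $\nu$ with $|\hat x|\le q$, and for each of them only the weight $\eta$ just defined. This gives
$$\frac{\mathcal Z_\Sigma}{\mathcal Z}\ge2^{-k}\,e^{\tau(N^2/8-q^2)/2}\,\Pr[|\hat x|\le q].$$
Together with (14), this proves the lemma. ∎

## Appendix C: Proof of Lemma 3

Keep $\tau=\beta J/N$. For a representation $W$ of $SO(N)$, define
$$\Phi(W)=\operatorname{Tr}_{W\otimes\mathcal B}\exp\Big(-\beta h_B-\frac\tau2C_{W\otimes\mathcal B}\Big).$$
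This quantity is positive and additive over direct sums. The distribution of $\mu^A$ is
$$\Pr(\mu)=d(\mu)\,e^{-\beta h(\mu)}\,\Phi(V_\mu)/\mathcal Z.\tag{16}$$
Fix $\mu$ with $\mu_1\le k$ and $\mu_k=k-\ell\ge0$. We compare each factor in (16) with its value at $\mu^+$.

**An inclusion.** Let $W_\ell=V_{(\ell,0,\dots,0)}$ be the traceless symmetric tensors of rank $\ell$. We claim that
$$V_\mu\subset V_{\mu^+}\otimes W_\ell.\tag{17}$$
Grade weights by the sum of their entries. Under $U(k)\subset SO(N)$, the top graded part of $V_\mu\otimes W_\ell$ is $F^k_\mu\otimes\operatorname{Sym}^\ell\mathbb C^k$. The diagram $\mu^+$ is obtained from $\mu$ by adding $\ell$ boxes in distinct columns. By Pieri's rule, this top part contains a $U(k)$ highest weight vector of weight $\mu^+$.

The remaining positive roots $e_i+e_j$ raise the grade, so they annihilate that vector. Hence $V_{\mu^+}\subset V_\mu\otimes W_\ell$. Since $W_\ell$ is self-dual, (R2) gives (17).

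**The cost in the penalty.** Decompose $V_{\mu^+}\otimes\mathcal B$ into irreducible pieces $V_\nu$ on which $h_B$ is constant. All of them have $|\nu_j|\le N$. By (R1), a highest weight in $V_\nu\otimes W_\ell$ has the form $\nu+w$ with $\sum_j|w_j|\le\ell$. Therefore
$$C(\nu+w)-C(\nu)=\sum_jw_j(2\nu_j+N-2j)+\sum_jw_j^2\ge-3N\ell.$$
Also $\dim W_\ell\le\binom{N+\ell-1}\ell\le2^{3N/2-1}$. With (17), we obtain
$$\Phi(V_\mu)\le\Phi(V_{\mu^+}\otimes W_\ell)\le2^{3N/2-1}e^{3\beta J\ell/2}\,\Phi(V_{\mu^+}).\tag{18}$$

**The net gain.** By (3),
$$h(\mu)-h(\mu^+)\ge\frac{4J}N\,\ell(N-\ell)\ge2J\ell.$$
Combining this with (B2), (16) and (18) gives
$$\Pr(\mu)\le2^{5N/2-1}e^{-\beta J\ell/2}\Pr(\mu^+).$$
At fixed $\ell$ the map $\mu\mapsto\mu^+$ is injective, so
$$\Pr[\hat z=k-\ell]\le2^{5N/2-1}e^{-\beta J\ell/2}.$$
Reflection symmetry gives the same bound for $\hat z=-(k-\ell)$. Now sum over $\ell\ge k-q\ge3N/8$, using $e^{-\beta J/2}\le\frac12$:
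$$\Pr[|\hat z|\le q]\le2^{5N/2+1}e^{-3\beta JN/16}.$$
Since $\beta J\ge16\ln2$, we have $e^{-\beta JN/8}\le2^{-2N}$. The right side is thus at most $2^{N/2+1}e^{-\beta JN/16}\le2^Ne^{-\beta JN/16}$. ∎

## Appendix D: Partition function with a logarithmic penalty

By (R1) and (R2), $V_\nu$ occurs in $V_{\mu^A}\otimes V_{\mu^B}$ at most $\dim V_\nu$ times. Hence
$$\mathcal Z\le\Big(\sum_\mu d(\mu)e^{-\beta h(\mu)}\Big)^2\sum_\nu(\dim V_\nu)^2e^{-\tau C(\nu)/2}.$$
By (B3) and (3), the sum over $\mu$ is at most $2\sum_{s\ge0}(Ne^{-2\beta J})^s$.

For the sum over $\nu$, both $|\nu_j|$ and $N+1-2j$ are nonincreasing in $j$. Chebyshev's sum inequality gives
$$C(\nu)\ge\sum_j|\nu_j|(N+1-2j)\ge k|\nu|.$$
As in Section 5, $\sum_{|\nu|=s}\dim V_\nu\le N^s$. The sum over $\nu$ is therefore at most $\sum_{s\ge0}(N^2e^{-\beta J/4})^s$.

When $\beta J\ge4\ln(2N^2)$, the last series is at most $2$, and $Ne^{-2\beta J}<1/10$. Thus $\mathcal Z\le2\,(20/9)^2<10$. ∎
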